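# Anomalous Diffusion in Velocity Space from Newton's Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A heavy hard sphere in an infinite ideal gas with the velocity tail $|v|^{-2\gamma}$ is considered on the basis of the exact Newtonian dynamics, with all recollisions retained. Its kinetic equation at small mass ratio is derived for every $\gamma$ at which the collision rate is finite. In three dimensions the noise is Gaussian for $\gamma\ge3$ and stable, of index $2\gamma-4$, for $2<\gamma<3$. The friction is linear for $\gamma>5/2$, nonlinear at $\gamma=5/2$ and quadratic for $\gamma<5/2$. All coefficients are explicit, and the gas density and the radius of the sphere may be kept fixed. For $5/2<\gamma<3$ the description is proved on times growing as a power of $M/m$, where the velocity has a Lévy distribution and the position performs a Lévy flight.

PACS numbers: 05.20.Dd, 05.40.Fb, 45.50.Tn

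## I. Introduction

Velocity distributions with power tails occur in plasmas and in other media far from equilibrium. A heavy particle in such a medium receives rare strong kicks. Its motion is often modelled by a Langevin equation with Lévy noise and with linear [1] or nonlinear [2] friction. In these models the noise and the friction are postulated.

Kinetic derivations start from molecular chaos. Barkai [3] obtained a Lévy equilibrium for a one-dimensional tracer with a velocity-independent collision rate, and noted that this assumption becomes unphysical for very heavy tails. Trigger [4] treated hard spheres in three dimensions by expanding the master equation in the velocity of the heavy particle. For a gas distribution $|v|^{-2\gamma}$ his noise coefficient converges when $2<\gamma<3$, while his friction coefficient requires $\gamma<2$. A cutoff at small momentum transfer is therefore invoked, but not specified. The later treatment [5] refines the expansion and meets the same conflict.

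Derivations from mechanics go back to Holley [6] in one dimension and to Dürr, Goldstein and Lebowitz [7] in three; see [8] for an extension. They assume a finite fourth moment of the gas velocities, that is $\gamma>7/2$, and give Gaussian noise. Matthies and Syntaka [9] derived fractional diffusion from a Rayleigh gas with a fat-tailed background. Their result concerns coordinate space and the Boltzmann–Grad limit.

In this paper the kinetic equation in velocity space is derived from Newton's equations for all $\gamma>2$, without molecular chaos. To our knowledge neither the stable limits in three dimensions nor the change of the friction law at $\gamma=5/2$ has been derived from mechanics before. For $\gamma\le5/2$ the sphere is not slow compared with the gas, so neither the expansion of [4,5] nor the separation of speeds in [7] is available.

Section II reviews the master equation and states the results. In Section III the Newtonian motion is reduced to a Langevin equation with a remainder. In Section IV the remainder is shown to vanish.

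## II. Diffusion in velocity space on the basis of the master equation

Let a sphere of mass $M=1$ and radius $R$ have position $X(t)$ and velocity $V(t)$, with $X(0)=0$ and $V(0)=V_0$. The dimension is $d\ge3$. The gas consists of point particles of mass $m\le1/3$ which do not interact with each other. Initially they form a Poisson field outside the sphere with intensity $n\,dx\,F(dv)$, where $F(dv)=u^{-d}\phi(v/u)\,dv$. Here $\phi$ is a bounded isotropic probability density with

$$\phi(v)\sim A|v|^{-2\gamma}\quad(|v|\to\infty),\qquad \alpha:=2\gamma-d-1>0. \tag{1}$$

For $\alpha\le0$ the collision rate would be infinite. The density $g$ of one component of $v$ under $\phi$ is even and bounded, and

$$g(y)\sim A_1|y|^{-2-\alpha},\qquad A_1=A\int_{\mathbb R^{d-1}}(1+|z|^2)^{-\gamma}dz .$$

For a collision at the point $X+R\omega$, $|\omega|=1$, put $w=-v\cdot\omega$ and $\rho=(V-v)\cdot\omega$, with the incoming velocities. Then $\rho>0$ and

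$$V'=V-\kappa\rho\,\omega,\qquad v'=v+\theta\rho\,\omega,\qquad \kappa=\frac{2m}{1+m},\quad \theta=\frac2{1+m}. \tag{2}$$

Set $b=\kappa nR^{d-1}$ and $c_p=\int|\omega_1|^p d\omega$. For $d=3$, $c_p=4\pi/(p+1)$. Angle brackets denote averages over $F$.

The master equation assumes that the jumps (2) occur at the rate $(b/\kappa)\rho_+\,d\omega\,F(dv)$. We shall not assume this, but it suggests the coefficients. The mean drag is

$$D_m(V)=b\int\langle\rho_+^2-w_+^2\rangle\,\omega\,d\omega=\frac b2\int h_u(V\cdot\omega)\,\omega\,d\omega,\qquad h_u(a)=2\int_0^a\langle\max(|w|,|a'|)\rangle\,da'. \tag{3}$$

The second form follows from the symmetry $\omega\to-\omega$ and the evenness of $g$. The kicks received by a sphere at rest form a compound Poisson process $L_m$, with $\mathbb E e^{ik\cdot L_m(t)}=e^{-t\psi_m(k)}$ and

$$\psi_m(k)=\frac{bu}{\kappa}\int I(\kappa u\,k\cdot\omega)\,d\omega,\qquad I(\varepsilon)=\int_0^\infty(1-\cos\varepsilon y)\,y\,g(y)\,dy. \tag{4}$$

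By a choice of the units of length and time, $b$ and $u$ can be given any positive values. We fix them as in the table, where $\beta=c_2\int|y|g(y)\,dy$.

| Range | $u$ | $b$ | Limiting drag $D(V)$ |
|---|---|---|---|
| $\alpha>2$ | $\kappa^{-1/2}$ | $1/u$ | $\beta V$ |
| $\alpha=2$ | $(\kappa\log\kappa^{-1})^{-1/2}$ | $1/u$ | $\beta V$ |
| $1<\alpha<2$ | $\kappa^{1/\alpha-1}$ | $1/u$ | $\beta V$ |
| $\alpha=1$ | $1$ | $1$ | $\frac12\int h_1(V\cdot\omega)\,\omega\,d\omega$ |
| $0<\alpha<1$ | $\kappa^{(1-\alpha)/(1+\alpha)}$ | $1$ | $\frac12c_3\lvert V\rvert V$ |

Besides $m$, one dimensionless parameter remains, $\lambda=bR=\kappa nR^d$. Up to a bounded factor it is the mass of gas displaced by the sphere, divided by $M$.

By (3), $D_m\to D$ locally uniformly as $m\to0$. For $\alpha>1$ we have more precisely

$$|D_m(V)-\beta V|\le C|V|^3/u^2, \tag{5}$$

because $0\le h_u'(a)-2\langle|w|\rangle\le2|a|\,F(|w|\le|a|)\le Ca^2/u$.

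In every row $\kappa u\to0$. As $\varepsilon\to0$, $I(\varepsilon)$ is asymptotic to

$$\frac{\pi A_1|\varepsilon|^\alpha}{2\Gamma(1+\alpha)\sin(\pi\alpha/2)},\qquad \frac{A_1}2\varepsilon^2\log\frac1{|\varepsilon|},\qquad \frac{\varepsilon^2}2\int_0^\infty y^3g\,dy$$

for $\alpha<2$, $\alpha=2$ and $\alpha>2$ respectively. Hence $\psi_m(k)\to\sigma|k|^{\min(\alpha,2)}$, where in the same order

$$\sigma=\frac{\pi A_1c_\alpha}{2\Gamma(1+\alpha)\sin(\pi\alpha/2)},\qquad \sigma=\frac{A_1c_2}4,\qquad \sigma=\frac{c_2}2\int_0^\infty y^3g\,dy. \tag{6}$$

So $L_m$ converges in law, in the Skorokhod $J_1$ topology, to the Lévy process $L$ with this exponent [10, Cor. VII.3.6]. For $\alpha<2$ we also have $\psi_m(k)/(\sigma|k|^\alpha)\to1$ uniformly for bounded $k\neq0$.

Since $h_u$ is increasing, $D$ is monotone. It is also locally Lipschitz. Thus

$$Y(t)=V_0-\int_0^tD(Y(s))\,ds+L(t) \tag{7}$$

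has a unique global solution for each path of $L$. By Itô's formula the law $f$ of $Y(t)$ is a weak solution of

$$\partial_tf=\nabla_V\cdot\big(D(V)f\big)-\sigma(-\Delta_V)^{\min(\alpha,2)/2}f. \tag{8}$$

**Theorem 1.** *Let $m\to0$, with $\phi$ and $V_0$ fixed in the units of the table. If $\alpha>1$, let $\lambda$ depend on $m$ in any way. If $\alpha\le1$, let $\lambda\to0$ at any rate. Then on every interval $[0,T]$ the Newtonian velocity $V$ converges in law to $Y$ in the $J_1$ topology.*

In physical units, $M\to\infty$ with the gas and the radius fixed gives $\lambda\to0$. This limit is therefore covered for every $\alpha>0$.

**Theorem 2.** *Let $1<\alpha<2$ and*

$$\zeta=\min\Big\{\frac{2(\alpha-1)}{\alpha+3},\ \frac1{\alpha+1}\Big\}.$$

*Let $m\to0$ and $T\to\infty$ with $T\kappa^\zeta\to0$, and let $\lambda$ be arbitrary. Then*

$$\mathbb E e^{ik\cdot V(T)}\to\exp\Big(-\frac{\sigma|k|^\alpha}{\alpha\beta}\Big),$$

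*and $T^{-1/\alpha}X(Tt)$ converges to $L(t)/\beta$ in finite-dimensional distributions.*

## III. Diffusion in velocity space on the basis of Newton's equations

Fix $T$ and $K>|V_0|$, and let $\tau=T\wedge\inf\{t:|V(t)|>K\}$. Only particles whose free paths meet the ball $|x|\le R+KT$ before time $T$ can matter up to $\tau$. Their number is almost surely finite, since $\langle|v|\rangle<\infty$.

A finite system is a billiard. For almost every initial state its motion is defined, with finitely many collisions in bounded time, all binary [11, Ch. 6]; see also [7, Appendix]. Galilean invariance allows us to fix $X(0)$ and $V_0$. This defines the motion up to $\tau$ for every $K$. The proofs show that the probability of the speed becoming unbounded before $T$ tends to zero, so that event plays no role.

As in [7], two effects are missing from the master equation. A particle may collide again, and an incoming particle may be absent because it would have hit the sphere earlier. Put $\chi_t(\omega,v)=1$ if

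$$|X(t)+R\omega-(t-s)v-X(s)|>R\quad\text{for all }s\in[0,t),$$

and $\chi_t(\omega,v)=0$ otherwise. Write $\bar V(s,t)=(X(t)-X(s))/(t-s)$.

**Lemma 1.** *The following hold at times up to and including $\tau$.*

*(i) If a particle collides at time $s$, with parameters as in (2), and next at time $t$, then*

$$\rho\le2|\bar V(s,t)-V(s-)|\le4K,\qquad |v'-\bar V(s,t)|\le\frac{2R}{t-s}.$$

*(ii) If $\chi_t(\omega,v)=0$, then $w\le K$, and for some $s<t$*

$$\rho\le|V(t-)-\bar V(s,t)|\le2K,\qquad |v-\bar V(s,t)|\le\frac{2R}{t-s}.$$

*(iii) A particle that leaves its first collision with velocity $v'$ satisfies $|v(t)-v'|\le26K$ afterwards, however many collisions it undergoes.*

*Proof.* In (i) the vector $R\omega+(t-s)(v'-\bar V)$ has length $R$. This gives the second bound and $\omega\cdot(v'-\bar V)\le0$. Also $\omega\cdot(v'-V(s-))=(\theta-1)\rho\ge\rho/2$, which gives the first bound.

In (ii) the vector $R\omega+(t-s)(\bar V-v)$ has length at most $R$ for some $s$. Hence $\omega\cdot(\bar V-v)\le0$, and the claims follow in the same way.

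For (iii) we use the virial $J=(x-X)\cdot v$, in the spirit of the collision estimates of [12]. Between collisions $\dot J=(v-V)\cdot v$, which is nonnegative if $|v|\ge K$. At a collision $J$ increases by $R|\Delta v|$, and its new value is

$$J^+=R\big(\omega\cdot V+(\theta-1)\rho\big)\ge-RK.$$

If $J\ge-RK$ just before a collision, then $\rho\le2K$ and so $J^+\le3RK$.

Suppose that $|v|\ge5K$ after some collision. We claim that the sum of $|\Delta v|$ over all later collisions is at most $4K$. As long as this holds, $|v|\ge K$, so $J$ is nondecreasing and at least $-RK$. After the next collision, therefore, $J\le3RK$. The total increase of $J$ is then at most $4RK$, and the claim follows by induction.

This proves (iii) if $|v'|\ge5K$. Otherwise the speed stays below $5K$ until a collision, if there is one, takes it to $5K$ or above. That collision has $|\Delta v|\le12K$. The speed thus never exceeds $21K$, and (iii) follows. ∎

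Part (iii) excludes Fermi acceleration, with a constant independent of $R$, $T$ and the speed of the particle.

Now consider the *first* collisions $(t,\omega,v)$ of the gas particles. They determine the motion of the sphere, and we use the filtration which they generate. If one particle $(x,v)$ is added to the gas, the sphere moves as before until the free path of that particle first meets it. Up to null sets, these first meetings are parametrized one-to-one by

$$x=X(t)+R\omega-tv,\qquad \chi_t(\omega,v)=1,\quad\rho>0,$$

with Jacobian $R^{d-1}\rho$. Apply Mecke's formula [13, Thm. 4.1] to a predictable function of $(t,\omega,v)$. It shows that up to $\tau$ the first collisions have the compensator

$$(b/\kappa)\,\rho_+\,\chi_t(\omega,v)\,dt\,d\omega\,F(dv),\qquad \rho=w+V(t-)\cdot\omega. \tag{9}$$

Let $p_m(t)$ be $\kappa$ times the number of particles that first collide in $(0,t]$ and collide again at or before $\tau$.

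**Proposition.** *On an extension of the probability space, for $t\le\tau$,*

$$V(t)=V_0-\int_0^tD_m(V)\,ds+L_m(t)+\mathcal M(t)+S(t)+Q(t), \tag{10}$$

*where $L_m$ has the exponent (4), $\mathcal M$ is a martingale, and*

$$S(t)=b\int_0^t\!\!\int\big\langle\rho_+^2(1-\chi_s)\big\rangle\,\omega\,d\omega\,ds,\qquad |Q(t)|\le26K\,p_m(t). \tag{11}$$

*For $1<q\le2$ with $q<1+\alpha$,*

$$\mathbb E\sup_{t\le\tau}|\mathcal M|^q\le C\kappa^{q-1}bKT(K+u)^q,\qquad \mathbb E\sup_{t\le\tau}\big(|S|+|Q|\big)\le CbK^3T/u. \tag{12}$$

*The constant $C$ depends only on $d$, $\phi$ and $q$.*

*Proof.* We use the Poisson embedding of [14]. Give each first collision an independent mark $z$, uniform on $(0,\rho)$. Take an independent Poisson measure with intensity $(b/\kappa)\,dt\,d\omega\,F(dv)\,dz$ on $z>0$, and add those of its points with $t>\tau$ or $z>\rho_+\chi$. By (9) the resulting point measure $\Pi$ has this deterministic intensity as its compensator. It is therefore Poisson [10, Thm. II.4.8]. Define

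$$L_m(t)=-\kappa\int_0^tw\,\omega\,1_{\{z<w\}}\,d\Pi,\qquad H=\rho1_{\{z<\rho\chi\}}-w1_{\{z<w\}}.$$

The process $L_m$ has the exponent (4). The jumps of $V$ at first collisions sum to $L_m-\kappa\int H\omega\,d\Pi$. The compensator of $-\kappa\int H\omega\,d\Pi$ is $-\int D_m(V)\,ds+S$, and we call the compensated part $\mathcal M$.

Let $Q$ be the sum of all other jumps of $V$. By momentum conservation $Q(t)=-m\sum_i(v_i(t)-v_i')$, summed over the particles that have collided. Lemma 1(iii) and $m\le\kappa$ give (11).

If $\chi=1$, then $|H|\le K$ on a $z$-interval of length at most $|w|$. Also $|H|\le|w|+K$ on an interval of length at most $K$, and $H=0$ elsewhere. If $\chi=0$, then $w\le K$. In both cases $\int|H|^qdz\le2K(|w|+K)^q$. The Burkholder–Davis–Gundy inequality, together with $(\sum x_i^2)^{q/2}\le\sum|x_i|^q$, gives the first bound in (12).

By Lemma 1(i) and (ii), both $S$ and $p_m$ involve only $0<\rho\le4K$, and hence $|w|\le5K$. Since $F(|w|\le5K)\le CK/u$, formulas (9) and (11) give the second bound. ∎

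We now reduce Theorem 1 to an estimate of $S+Q$. Fix a sequence $m\to0$. Until Theorem 1 is proved, constants may depend on $K$ and $T$. By (12), $\mathcal M\to0$ uniformly in probability in every row of the table.

By Skorokhod's representation and the transfer theorem [15, Thms. 4.30, 6.10], all the systems can be realized on one space so that $L_m\to L$ almost surely. We can arrange at the same time that countably many given quantities which tend to zero in probability do so almost surely. These are $\sup|\mathcal M|$ and the quantities named in Section IV.

Let $Y^*=\sup_{[0,T]}|Y|$, and work on the event $\{Y^*<K\}$. Put

$$e(t)=\limsup_{m\to0}\ \sup_{s\le t\wedge\tau}\big|(V-L_m)(s)-(Y-L)(s)\big|.$$

Subtract (7) from (10) and use $\int_0^T|L_m-L|\,ds\to0$. This gives

$$e(t)\le C\int_0^te(s)\,ds+\limsup_{m\to0}\ \sup_{s\le t\wedge\tau}|S+Q|. \tag{13}$$

It suffices to prove that $e(T)=0$ almost surely on this event. Indeed, $Y-L$ is continuous, so $(Y-L)+L_m\to Y$ in $J_1$. If $e(T)=0$, then $\sup_{s\le\tau}|V|<K$ for small $m$. Hence $\tau=T$ and $V\to Y$ in $J_1$. Finally, $\mathbb P(Y^*\ge K)\to0$ as $K\to\infty$.

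## IV. The models of anomalous diffusion in $V$-space

### A. Linear friction, $\alpha>1$

Here $b=1/u$ and $u\to\infty$. By (12), $\sup(|S|+|Q|)\to0$ in probability, whatever the value of $R$. Gronwall's lemma applied to (13) gives $e=0$, which proves Theorem 1 in this case.

For Theorem 2, write (10) as

$$V(t)=V_0-\beta X(t)+L_m(t)+\mathcal E(t). \tag{14}$$

For $K\le u$, formulas (5) and (12) with $q=2$ give

$$\mathbb E\sup_{t\le\tau}|\mathcal E|\le C\big[K^3T/u^2+(\kappa uKT)^{1/2}\big], \tag{15}$$

with $C$ independent of $K$, $T$ and $R$. Take $K=NT^{1/\alpha}$ with $N$ fixed. The condition $T\kappa^\zeta\to0$ makes both terms tend to zero, and it implies $K\le u$ for small $m$.

Let $Y_m(t)=e^{-\beta t}V_0+\int_0^te^{-\beta(t-s)}dL_m(s)$. Solving the linear equation (14), we find

$$\sup_{t\le\tau}|V-Y_m|\le2\sup_{t\le\tau}|\mathcal E|,\qquad \sup_{t\le T}|Y_m|\le|V_0|+2\sup_{t\le T}|L_m|.$$

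Since $T\psi_m(T^{-1/\alpha}k)\to\sigma|k|^\alpha$, the process $T^{-1/\alpha}L_m(Tt)$ converges in law to $L$. In particular $T^{-1/\alpha}\sup_{t\le T}|Y_m|$ is tight. Hence $\liminf\mathbb P(\tau=T)\to1$ as $N\to\infty$, and $V(T)$ has the same limit law as $Y_m(T)$. Now

$$\mathbb Ee^{ik\cdot Y_m(T)}=\exp\Big(ie^{-\beta T}k\cdot V_0-\int_0^T\psi_m(e^{-\beta s}k)\,ds\Big)\to e^{-\sigma|k|^\alpha/(\alpha\beta)}.$$

The same argument applies with any fixed multiple of $T$, so $V(Tt)$ is tight for each $t$. Evaluating (14) at time $Tt$ and dividing by $T^{1/\alpha}$ proves the statement on $X$. This completes the proof of Theorem 2.

Nothing so far has used $d\ge3$, so the results for $\alpha>1$ also hold for $d=2$.

### B. Recollisions for $\alpha\le1$

Now $b=1$ and $R=\lambda\to0$. The second bound in (12) is no longer small, because a finite fraction of the collisions involves particles that are no faster than the sphere. We show first that $Q\to0$.

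Continue $X$ as a constant after $\tau$, so that it is $K$-Lipschitz. On $t-s\ge\delta$, the function $\bar V(s,t)$ is then $(2K/\delta)$-Lipschitz in each variable.

We need two counting estimates. Let $a,r,t_1,t_2$ be rational, and let $B$ be a cube of the lattice of mesh $r$ in velocity space. Counting first collisions up to $\tau$, we have almost surely

$$\limsup\ \kappa\,\#\{t\in(t_1,t_2],\ \rho\le a\}\le Ca(t_2-t_1), \tag{16}$$

$$\limsup\ \kappa\,\#\{t\in(jr,(j+1)r],\ a<\rho\le4K,\ v'\in B\}\le Cr(r/a)^{d-1}. \tag{17}$$

To see this, note that each weighted count differs from its compensator by a martingale of variance $O(\kappa)$. We include these countably many martingales in the representation of Section III. The compensator in (16) is bounded directly from (9). In (17), for fixed $V$ and $v$, the vector $v'-v=\theta\rho\,\omega$ has length at least $a$ and lies in a cube of side $r$. This confines $\omega$ to a set of diameter at most $Cr/a$.

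Put $p(t)=\limsup p_m(t)$. By Lemma 1(i) and (16), $p$ is Lipschitz and $p(0)=0$. Fix a rational $\delta>0$. Call a recolliding particle *late* if its second collision occurs more than $\delta$ after its first, and *early* otherwise.

Consider a late particle with $\rho>a$ and first collision in $(jr,(j+1)r]$, where $r<1$. For small $m$ we have $2R/\delta\le r$. By Lemma 1(i), $|v'|\le K+1$, and $v'$ lies within $C_\delta r$ of the curve

$$t\mapsto\bar V(jr,t),\qquad jr+\delta\le t\le T.$$

This curve has length at most $2KT/\delta$. Thus $v'$ lies in one of at most $C_\delta/r$ cubes. These cubes depend on the path, but they belong to a fixed finite family, on which (17) holds uniformly.

Summing over the cubes and over $j$, such particles contribute at most $C_\delta r^{d-2}a^{1-d}$ to $p(T)$. Since $d\ge3$, this vanishes as $r\to0$. By (16), particles with $\rho\le a$ contribute at most $Ca$, and $a$ is arbitrary. So late particles contribute nothing to $p$.

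Let $\Omega_\delta(s)$ be the oscillation of $L$ on $[s-3\delta,s+3\delta]\cap[0,\infty)$. Consider an early particle with first collision in $I_j=(j\delta,(j+1)\delta]$. By Lemma 1(i), its $\rho$ is at most twice the oscillation of $V$ on $[j\delta,(j+2)\delta]\cap[0,\tau]$. In (10), the drift and $S$ are uniformly Lipschitz, and $|Q|\le26Kp_m((j+2)\delta)$ on this interval. Therefore, for every $s\in I_j$,

$$\rho\le C\big[\Omega_\delta(s)+\delta+p(s)\big]+o(1).$$

Applying (16) on each $I_j$ and summing gives

$$p(t)\le C\int_0^{t+\delta}\big[\Omega_\delta(s)+\delta+p(s)\big]\,ds .$$

As $\delta\to0$, $\Omega_\delta(s)\to0$ boundedly, except at the countably many jumps of $L$. Hence $p(t)\le C\int_0^tp\,ds$, so $p=0$. By (11), $Q\to0$ uniformly.

### C. The wake for $\alpha\le1$

It remains to treat $S$. Its derivative is bounded by

$$\Sigma_m(t)=1_{\{t\le\tau\}}\int\big\langle\rho_+^2(1-\chi_t)\big\rangle\,d\omega\le C.$$

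Let $t$ be a continuity point of $L$. Split the pairs $(\omega,v)$ with $\chi_t=0$ according to the time $s$ in Lemma 1(ii).

If $t-s\le\delta$, then $\rho$ is bounded by the oscillation of $V$ on $[t-\delta,t]$. Since $\mathcal M$ and $Q$ tend to zero, these pairs contribute at most $C(\Omega_\delta(t)+\delta)^2$ in the limit. This vanishes as $\delta\to0$.

If $t-s>\delta$, then $v$ lies within $2R/\delta$ of the curve $\{\bar V(s,t):0\le s\le t-\delta\}$, whose length is at most $2KT/\delta$. The volume of this tube tends to zero with $R$.

For $\alpha=1$, $F$ has the fixed bounded density $\phi$. Hence $\Sigma_m(t)\to0$ and $S\to0$ uniformly. Then (13) gives $e=0$, which proves Theorem 1 for $\alpha=1$.

For $\alpha<1$, $F$ concentrates at $v=0$, and the volume estimate is not enough. The sphere leaves an empty channel behind it, and we must show that it does not follow this channel later. Put

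$$\bar Y(s,t)=\frac1{t-s}\int_s^tY(t')\,dt',\qquad G(t)=\inf_{0\le s<t}|\bar Y(s,t)|.$$

Uniformly in $s\le t-\delta$, we have $|\bar V(s,t)-\bar Y(s,t)|\le e(t)+o(1)$. Also $|V(t-)|\le|Y(t)|+e(t)+o(1)$. For every $\varepsilon>0$, $F(|v|>\varepsilon)\to0$. A velocity $|v|\le\varepsilon$ in the tube forces $G(t)\le e(t)+\varepsilon+o(1)$, and it has $\rho\le|V(t-)|+\varepsilon$. Letting $\varepsilon\to0$ and then $\delta\to0$, we obtain

$$\limsup\Sigma_m(t)\le C\big(|Y(t)|+e(t)\big)^2\,1_{\{G(t)\le e(t)\}}. \tag{18}$$

**Lemma 2.** *Let $\alpha<1$ and $d\ge3$. Almost surely, $G>0$ for almost every $t$ and*

$$\int_0^T\frac{|Y(t)|^2}{G(t)}\,dt<\infty .$$

*Proof.* We first show that

$$\mathbb P\big(G(t)\le\eta,\ Y^*\le K\big)\le Ct^{-3/\alpha}\eta^{5/3},\qquad 0<t\le T,\ \eta>0. \tag{19}$$

It suffices to consider small $\eta$. We condition on all jumps of $L$ but one, a familiar device for proving absolute continuity [16].

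Let $\Lambda$ be the Lipschitz constant of $D$ on $|V|\le K$. Put

$$c=\min\{1/2,\ 1/(4\Lambda T)\},\qquad \varepsilon=(t/T)^{1/\alpha}\eta^{1/10}.$$

The jump measure of $L$ is proportional to $|z|^{-d-\alpha}dz$. So, except with probability $\exp(-c'\eta^{-\alpha/10})\le C\eta^2$, there is a jump with $\varepsilon/2<|z|\le\varepsilon$ during $[t-2ct,\,t-ct]$. Let $t_0$ be the time of the first such jump, and condition on everything except its value $z$. The conditional density of $z$ is at most $C\varepsilon^{-d}$.

Take two values $z,\tilde z$ for which both solutions of (7) satisfy $Y^*\le K$, and let $\xi$ be the difference of these solutions. It vanishes before $t_0$ and equals $z-\tilde z$ at $t_0$. By monotonicity of $D$, $|\xi|\le|z-\tilde z|$ afterwards. On $[t_0,t]$, therefore,

$$|\xi-(z-\tilde z)|\le2cT\Lambda\,|z-\tilde z|\le\tfrac12|z-\tilde z|.$$

For any $s<t$, the interval $[t_0,t]$ covers at least the fraction $c$ of $[s,t]$. So the two values of $\bar Y(s,t)$ differ by at least $c|z-\tilde z|/2$. Consequently, for each fixed $s$, the event $\{|\bar Y(s,t)|\le3\eta,\ Y^*\le K\}$ confines $z$ to a set of diameter at most $C\eta$. Its conditional probability is at most $C\min(1,\eta/\varepsilon)^d\le C(\eta/\varepsilon)^3$.

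On $\{Y^*\le K\}$, $\bar Y(s,t)$ is $2K$-Lipschitz as a function of $\log(t-s)$. Its values for $t\eta^4\le t-s\le t$ are thus approximated within $\eta$ on a fixed grid of $C\eta^{-1}\log\eta^{-1}$ times $s$. We include the time $t-t\eta^4$ in the grid. For later $s$ we use the maximal inequality

$$\mathbb P\Big(\sup_{s\le h}|L(s)|>x\Big)\le Chx^{-\alpha}. \tag{20}$$

It shows that $Y$ oscillates by at most $\eta$ on $[t-t\eta^4,t]$, except with probability $C\eta^{4-\alpha}$. Outside the exceptional events, $G(t)\le\eta$ implies $|\bar Y(s,t)|\le3\eta$ at some grid point. The left side of (19) is therefore at most

$$C\eta^{-1}\log(\eta^{-1})\,(\eta/\varepsilon)^3+C\eta^2\le Ct^{-3/\alpha}\eta^{5/3},$$

as claimed.

Integrating (19) gives $\mathbb E[G(t)^{-1};\,Y^*\le K]\le Ct^{-9/(5\alpha)}$. Since $K$ is arbitrary,

$$\int_0^Tt^{9/(5\alpha)}\,G(t)^{-1}dt<\infty\quad\text{almost surely}.$$

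As $Y$ is bounded on $[0,T]$, only a neighbourhood of $t=0$ remains to be checked.

If $V_0\ne0$, then $G\ge|V_0|/2$ near $t=0$. If $V_0=0$, then (20) and the Borel–Cantelli lemma along $t=2^{-j}$ give $\sup_{s\le t}|L(s)|=O(t^{9/(10\alpha)})$. By (7) and Gronwall's lemma, $|Y(t)|^2=O(t^{9/(5\alpha)})$. The integral converges in both cases. ∎

We can now finish the proof. The function $e$ is bounded, by (10) and the bounds above. Use $1_{\{G\le e\}}\le e/G$ in the term of (18) containing $|Y|^2$. With Fatou's lemma, (13) becomes

$$e(t)\le C\int_0^t\Big(1+\frac{|Y(s)|^2}{G(s)}\Big)\,e(s)\,ds .$$

By Lemma 2 the weight is integrable, so $e=0$. This completes the proof of Theorem 1.

## V. Conclusions

Equation (8) has been derived from Newton's equations for every power tail (1) with a finite collision rate. In three dimensions $\alpha=2\gamma-4$, and there are four regimes.

- **$\gamma\ge3$.** The ordinary Fokker–Planck equation holds, with a logarithmic change of the velocity scale at $\gamma=3$. This extends [7] to the range $3\le\gamma\le7/2$, where the fourth moment diverges.

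- **$5/2<\gamma<3$.** The Fourier transform of (8) is $\partial_t\hat f=-\sigma|k|^\alpha\hat f-\beta k\cdot\nabla_k\hat f$. This has the form proposed in [4], with a constant friction coefficient and no second-derivative term. The noise is set by the tail of $\phi$, while the friction is set by the mean speed, which explains why a pure power law cannot supply both. In physical units the friction rate is Epstein's value $\frac{4\pi}3\frac mMnR^2\langle|v|\rangle$ [17]. By Theorem 2, the same mechanical model also yields fractional diffusion in coordinate space.

- **$\gamma=5/2$.** The sphere moves at speeds comparable with those of the gas. The noise is of Cauchy type, and the full nonlinear drag (3) survives.

- **$2<\gamma<5/2$.** The sphere is faster than the bulk of the gas by a factor of order $(M/m)^{(1-\alpha)/(1+\alpha)}$. The drag is Newton's, $\pi\frac mMnR^2|V|V$, and no expansion in the velocity of the sphere applies.

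For $\alpha\le1$ we have assumed $d\ge3$ and that the sphere is much denser than the gas, $\lambda\to0$. At fixed $\lambda>0$ we expect memory effects of the kind studied in [18], and we make no claim there. The exponent $\zeta$ in Theorem 2 is not claimed to be optimal.

## References

[1] S. Jespersen, R. Metzler and H. C. Fogedby, Phys. Rev. E **59**, 2736 (1999).

[2] A. Kulik and I. Pavlyukevich, arXiv:1707.01958.

[3] E. Barkai, J. Stat. Phys. **115**, 1537 (2004).

[4] S. A. Trigger, *Anomalous Diffusion in Velocity Space*, arXiv:0907.2793.

[5] A. A. Dubinova and S. A. Trigger, arXiv:1108.2663.

[6] R. Holley, Z. Wahrsch. Verw. Gebiete **17**, 181 (1971).

[7] D. Dürr, S. Goldstein and J. L. Lebowitz, Commun. Math. Phys. **78**, 507 (1981).

[8] M. Dobson, F. Legoll, T. Lelièvre and G. Stoltz, ESAIM: M2AN **47**, 1583 (2013).

[9] K. Matthies and T. Syntaka, arXiv:2405.19025.

[10] J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed. (Springer, 2003).

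[11] I. P. Cornfeld, S. V. Fomin and Ya. G. Sinai, *Ergodic Theory* (Springer, 1982).

[12] L. N. Vaserstein, Commun. Math. Phys. **69**, 31 (1979); R. Illner, Transport Theory Statist. Phys. **18**, 71 (1989).

[13] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017).

[14] P. Brémaud and L. Massoulié, Ann. Probab. **24**, 1563 (1996).

[15] O. Kallenberg, *Foundations of Modern Probability*, 2nd ed. (Springer, 2002).

[16] I. Nourdin and T. Simon, Ann. Probab. **34**, 1035 (2006).

[17] P. S. Epstein, Phys. Rev. **23**, 710 (1924).

[18] S. Caprino, C. Marchioro and M. Pulvirenti, Commun. Math. Phys. **264**, 167 (2006).
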